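\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{egs}[thm]{Examples}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\ck}{\mathcal K}
\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\V}{\mathbf V}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Gray}{\mathbf{Gray}}
\newcommand{\Perm}{\mathbf{Perm}}
\newcommand{\Prop}{\mathbf{Prop}}
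\newcommand{\Set}{\mathbf{Set}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Algd}{Algd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Ps}{Ps}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}

\title[Permutative Gray-categories]{Permutative Gray-categories and coherence for symmetric monoidal higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutative Gray-category is a Gray-category with a strictly associative and unital multiplication and a strictly natural symmetry. Its only further datum is one family of invertible $2$-cells, which interchange $1$-cells placed side by side. We prove that permutative Gray-categories, localised at the triequivalences, form the $\infty$-category of symmetric monoidal weak $3$-categories, and we deduce the stable homotopy hypothesis in dimension $3$. We also prove, for every $n$, that symmetric monoidal $(\infty,n)$-categories are modelled by enriched categories whose symmetric monoidal structure is strict apart from the interchange law.
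\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Calculations in symmetric monoidal higher categories are obstructed by the amount of coherence data involved. In dimension $2$ the obstruction is removed by a theorem of Schommer-Pries \cite{SP}, which builds on work of Gurski and Osorno \cite{GO}. It says that every symmetric monoidal bicategory is equivalent to a \emph{quasistrict} one, in which the only remaining coherence $2$-cells interchange two $1$-cells placed side by side. These structures are also called permutative Gray monoids \cite{GJO1}. They underlie the calculus of wire diagrams \cite{Bartlett} and the proof of the $2$-dimensional stable homotopy hypothesis \cite{GJO2}. One dimension up, Gray-categories model all weak $3$-categories \cite{GPS}, but we know of no corresponding model for the symmetric monoidal ones.

Bourke and Lobbia have developed a language in which to look for such a model. They constructed a multicategory of Gray-categories \cite{BL1}, used it to define monoidal Gray-categories \cite{BL3}, and proved that it is symmetric \cite{BL2}. It therefore makes sense to compare a multiplication on a Gray-category with its transpose. This raises the question of how much coherence data must accompany the comparison if all symmetric monoidal weak $3$-categories are to be captured.

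Our main goal is to show that no new $3$-dimensional data is needed at all. A \emph{permutative Gray-category} (Definition~\ref{def:perm}) has a monoid of objects acting strictly on both sides, strictly natural symmetries $\beta_{x,y}\colon xy\to yx$, and invertible $2$-cells
\[
\Sigma_{f,g}\colon (x'\otimes g)\circ(f\otimes y)\Rightarrow (f\otimes y')\circ(x\otimes g),
\]
subject to a short list of equations.

\begin{theorem*}[Theorem~\ref{thm:main}]
The localisation of the category of permutative Gray-categories and strict maps at the triequivalences is the $\infty$-category of symmetric monoidal weak $3$-categories. In particular, every symmetric monoidal weak $3$-category is equivalent to a permutative Gray-category.
\end{theorem*}

Here a symmetric monoidal weak $n$-category means a commutative monoid in the $\infty$-category of weak $n$-categories of \cite[Section 6.1]{GH}. For the comparison with the classical definition when $n=2$, see \cite{Stenzel}.

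The theorem has two consequences which explain our interest in it. The first is the stable homotopy hypothesis in dimension $3$: the permutative Gray-categories in which everything is weakly invertible model the spectra with homotopy groups in degrees $0,\dots,3$ (Corollary~\ref{cor:shh}). The second is that a symmetric monoidal weak $3$-category given by generators and relations can be computed by interpreting the presentation strictly (Corollary~\ref{cor:pres}). The $2$-dimensional analogue of this principle is a basic tool in the classification of extended field theories \cite{SP}.

Most of the argument works in every dimension, and gives the following result.

\begin{theorem*}[Corollary~\ref{cor:alldim}]
For each $n\geq 1$, the $\infty$-category of symmetric monoidal $(\infty,n)$-categories is a localisation of the category of semi-strict props in $\Theta_{n-1}$-spaces.
\end{theorem*}

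In a semi-strict prop, composition, tensoring with objects and symmetry are all strict, and only interchange is weak. For $n>3$ this is not a finite algebraic definition, as the homs are $\Theta_{n-1}$-spaces.

The idea behind both theorems is simple. Strict symmetric monoidal categories with a free monoid of objects are the algebras for an operad $P$ of string diagrams \cite{JS}. The symmetric groups do not act freely on $P$, since closed diagrams can have automorphisms, and this is why strict algebras are not general enough. We resolve $P$ by equipping each diagram with an order in which to evaluate its vertices, and declaring any two orders to be uniquely isomorphic. For diagrams without wires this is the construction of Barratt and Eccles \cite{BE}. We show that the algebras for the resolution model everything. In dimension $3$ their interchange cells are pseudonatural, and a separate coherence argument makes them strictly natural.

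The failure of strict models is known: see \cite[Remark 2.4.10]{HK} for props and \cite{CH} for properads. Our Theorem~\ref{thm:props} is close in spirit to the study of $\infty$-properads as symmetric monoidal $\infty$-categories in \cite{BS1}. The rectification argument follows the pattern of \cite{HA,HinichR,PS}, and the passage from fixed to varying objects follows \cite{HaugsengR}. A stable homotopy hypothesis for the non-algebraic Tamsamani model is proved in \cite{MOPSV}.

The paper is arranged as follows. Section~\ref{sect:background} collects background. In Section~\ref{sect:unbiased} we define permutative Gray-categories and describe them in terms of string diagrams, and in Section~\ref{sect:tight} we show that pseudonatural interchange can be made strictly natural. Section~\ref{sect:algebras} identifies symmetric monoidal enriched $\infty$-categories with homotopy coherent $P$-algebras, which are rectified in Section~\ref{sect:rect}. The main results are assembled in Section~\ref{sect:main}. Two technical verifications are left to the appendices.

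\section{Background on Gray-categories and operads}\label{sect:background}

We write $\Sy_t$ for the symmetric group and $\cs$ for the $\infty$-category of spaces. All localisations are $\infty$-categorical, formed in a larger universe when necessary.

\subsection{Gray-categories}
Let $\Gray$ be the category of $2$-categories and $2$-functors, with the Gray tensor product $\otimes$. Its internal hom $\Ps(X,Y)$ consists of $2$-functors, pseudonatural transformations and modifications. In a Gray-category we write $\circ$ for composition of $1$-cells and for whiskering by them, and $\cdot$ for composition of $2$-cells. As in \cite{BL2}, $(\psi:\phi)$ is the invertible $3$-cell interchanging two horizontally adjacent $2$-cells. We use the following facts from \cite{Lack1,Lack2,BG}.

\begin{enumerate}
\item[(G1)] The comparison $X\otimes Y\to X\times Y$ is a biequivalence. The underlying category functor $U$ is a left adjoint, and is strong symmetric monoidal with respect to the funny tensor product $\square$ of categories. The category $C_1\square\cdots\square C_t$ is obtained from the set of tuples of objects by freely gluing in a copy of $C_i$ for each $i$ and each choice of objects in the other factors.
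\item[(G2)] $\Gray$ is a proper combinatorial symmetric monoidal model category whose weak equivalences are the biequivalences. The generating cofibrations adjoin an object, a $1$-cell, a $2$-cell, or an equation between $2$-cells. A $2$-functor $f$ is a cofibration whenever $Uf$ freely adjoins a set of arrows.
\end{enumerate}

\subsection{Bases}
A map in a left proper model category is an \emph{h-cofibration} if all pushouts along it are homotopy pushouts. These maps include the cofibrations and are closed under composition, cobase change and retracts \cite[Section 1]{BB}. We write $f^{(t)}$ for the $t$-fold pushout-product of a map $f$ with itself, and $\Ord_t$ for the free $\Sy_t$-set of linear orders on $\{1,\dots,t\}$.

\begin{defn}
A \emph{base} is a left proper combinatorial symmetric monoidal model category $\V$ whose unit $1$ is terminal and cofibrant, together with a lax symmetric monoidal functor $E$ from non-empty finite sets to $\V$. We require that $E(*)=1$, that each $E(X)\to 1$ be a weak equivalence, and that the following hold.
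\begin{enumerate}
\item[(B1)] Weak equivalences are closed under tensor products, coproducts and filtered colimits.
\item[(B2)] For each cofibration $f$, each $t\geq1$ and each $\Sy_t$-object $X$, the map $X\otimes_{\Sy_t}f^{(t)}$ is an h-cofibration.
\item[(B3)] If a $\Sy_t$-object $X$ admits an equivariant map to $E(\Ord_t)$, then $X/\Sy_t$ is a homotopy quotient.
\end{enumerate}
\end{defn}

We write $\cv$ for the localisation of $\V$ at the weak equivalences. It is presentably symmetric monoidal, and by (B1) the functor $\V\to\cv$ is symmetric monoidal \cite[Section 4.1.7]{HA} and preserves coproducts and filtered colimits.

\begin{egs}\label{egs:bases}\leavevmode
\begin{enumerate}[(i)]
\item $\Gray$ is a base, where $E(X)$ is the chaotic groupoid on $X$ seen as a locally discrete $2$-category. The lax structure is the comparison $E(X)\otimes E(Y)\to E(X)\times E(Y)$. The axioms are checked in Appendix~\ref{app:base}.
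\item Any cartesian left Bousfield localisation of an injective model category of simplicial presheaves is a base, where $E(X)$ is the nerve of the chaotic groupoid. For (B1), all objects are cofibrant and filtered colimits are objectwise homotopy colimits. For (B2), passing to orbits preserves monomorphisms. In (B3) the action is free. This example includes simplicial sets and Rezk's $\Theta_n$-spaces \cite{RezkTheta}.
\end{enumerate}
\end{egs}

\subsection{Cell attachments}
Operads are coloured and symmetric. We usually suppress the colours, so that a formula such as $Q(k)\otimes_{\Sy_k}X^{\otimes k}$ includes a sum over the colours of the inputs.

Let $Q$ be an operad in a cocomplete symmetric monoidal closed category. A $Q$-algebra $A$ has an \emph{enveloping operad} $Q_A$, whose algebras are the $Q$-algebras under $A$. It is functorial in the pair $(Q,A)$ and preserves filtered colimits in $A$. We have $Q_A(0)=A$, and if $A$ is free on $X$ then $Q_A(n)=\coprod_k Q(n+k)\otimes_{\Sy_k}X^{\otimes k}$. In particular $Q_A=Q$ when $A$ is initial. The following filtration is standard; see \cite[Sections 4 and 5]{WY}.

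\begin{lemma}\label{lem:filtration}
Let $A\to B$ be a pushout of the map of free $Q$-algebras on a map $f$. Then $Q_A(n)\to Q_B(n)$ is the composite of a sequence of maps indexed by $t\geq 1$, of which the $t$-th is a pushout of $Q_A(n+t)\otimes_{\Sy_t}f^{(t)}$.
\end{lemma}

We will twice use the following form of the monadicity theorem \cite[Corollary 4.7.3.16]{HA}.

\begin{lemma}\label{lem:monadic}
Let $\Phi\colon\cc\to\cc'$ be a functor over an $\infty$-category $\cd$. Suppose that $\cc$ and $\cc'$ have geometric realisations, and that their functors to $\cd$ preserve these, are conservative, and have left adjoints $L$ and $L'$. If the comparison $L'\to\Phi L$ is an equivalence, then so is $\Phi$.
\end{lemma}

\section{An unbiased presentation of permutative Gray-categories}\label{sect:unbiased}

\subsection{The definition}
We begin with the part of the structure which involves no interchange. It is an enriched form of the strict symmetric premonoidal categories of \cite{PR}.

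\begin{defn}
Let $\V$ be a symmetric monoidal category. A \emph{prepermutative $\V$-category} is a $\V$-category $\ca$ equipped with:
\begin{itemize}
\item a monoid structure $(x,y)\mapsto xy$ on its objects, with unit $e$;
\item $\V$-functors $x\otimes-$ and $-\otimes x\colon\ca\to\ca$, given on objects by multiplication, which form commuting left and right actions of this monoid;
\item arrows $\beta_{x,y}\colon xy\to yx$, which are $\V$-natural in each variable separately and satisfy
\[
\beta_{y,x}\circ\beta_{x,y}=1\qquad\text{and}\qquad\beta_{xy,z}=(\beta_{x,z}\otimes y)\circ(x\otimes\beta_{y,z}).
\]
\end{itemize}
\end{defn}

The last equation exhibits $x\otimes\beta_{y,z}$ as a composite of transformations which are $\V$-natural in $x$. In the same way $\beta_{x,z}\otimes y$ is $\V$-natural in $y$. So the arrows $a\otimes\beta_{x,y}\otimes b$ are $\V$-natural in each of their variables, and they generate an ordinary permutative category. By Mac Lane's coherence theorem, each permutation of a list of objects therefore determines an arrow of $\ca$, which is $\V$-natural in each member of the list. We call these arrows \emph{permutations}.

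\begin{defn}\label{def:perm}
A \emph{permutative Gray-category} is a prepermutative Gray-category $\ca$ together with, for all $1$-cells $f\colon x\to x'$ and $g\colon y\to y'$, an invertible $2$-cell
\[
\Sigma_{f,g}\colon (x'\otimes g)\circ(f\otimes y)\Rightarrow (f\otimes y')\circ(x\otimes g),
\]
subject to the following axioms.
\begin{enumerate}
\item[(P1)] \emph{Naturality:} the $\Sigma_{f,g}$ form a $2$-natural transformation between the two $2$-functors $\ca(x,x')\otimes\ca(y,y')\to\ca(xy,x'y')$.
\item[(P2)] \emph{Centrality:} the $3$-cells $(\psi:\Sigma_{f,g})$ and $(\Sigma_{f,g}:\psi)$ are identities whenever they are defined.
\item[(P3)] \emph{Composition:} $\Sigma_{f,g}$ is an identity if $f$ is an identity or a component of $\beta$, and
\[
\Sigma_{f'\circ f,g}=\big((f'\otimes y')\circ\Sigma_{f,g}\big)\cdot\big(\Sigma_{f',g}\circ(f\otimes y)\big).
\]
\item[(P4)] \emph{Actions:} $\Sigma_{w\otimes f,g}=w\otimes\Sigma_{f,g}$, \ $\Sigma_{f\otimes w,g}=\Sigma_{f,w\otimes g}$ \ and \ $\Sigma_{f,g\otimes w}=\Sigma_{f,g}\otimes w$.
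\item[(P5)] \emph{Symmetry:} $\beta_{x',y'}\circ\Sigma_{f,g}=\Sigma_{g,f}^{-1}\circ\beta_{x,y}$.
\end{enumerate}
We write $\Perm$ for the category of permutative Gray-categories and Gray-functors preserving all of the structure strictly.
\end{defn}

In elementary terms, (P1) says that $\Sigma$ commutes strictly with the $2$-cells and $3$-cells in either variable, and that it conjugates $(x'\otimes\psi:\phi\otimes y)$ into the inverse of $(\phi\otimes y':x\otimes\psi)$.

\begin{rmk}
When $\ca$ has only identity $3$-cells, we recover the structures of \cite{SP,Bartlett,GJO1}. In the notation of \cite{BL2}, the $2$-cell $\Sigma_{A,B}$ plays the role of the adjoint equivalence $A_B$ of a pseudo binary map. The symmetry constructed there replaces $A_B$ by its reverse, and this is the origin of the inverse in (P5). Our proofs do not depend on this comparison.
\end{rmk}

\subsection{String diagrams}
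Let $S$ be a set and let $W=W(S)$ be the free monoid of words in $S$. A \emph{type} is an element of $C=W\times W$.

A \emph{diagram} $G$ of type $(u,v)$, with vertices $1,\dots,k$ of types $(u_i,v_i)$, is a bijection from the positions in the list of words $u,v_1,\dots,v_k$ to the positions in the list $v,u_1,\dots,u_k$ which matches equal letters. The matched pairs are called \emph{wires}. We require that the wires running from vertex to vertex form no directed cycle. They then generate a partial order on the set $V(G)$ of vertices. An \emph{ordering} of $G$ is a linear order extending this partial order, and we write $\Ord(G)$ for the non-empty set of orderings.

A diagram $H$ of type $(u_i,v_i)$ can be substituted for the vertex $i$ of $G$ by joining up wires. Orderings of $G$ and $H$ induce an ordering of the result $G\circ_iH$, in which the vertices of $H$ take the place of $i$. Thus diagrams and ordered diagrams form $C$-coloured operads in sets, which we call $P_S$ and $O_S$. The symmetric groups act by renumbering vertices. We write $\Pi$ for any diagram which consists of two vertices side by side and has type $(u_1u_2,v_1v_2)$.

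\begin{lemma}\label{lem:ordered}
In any symmetric monoidal category $\V$, the $O_S$-algebras are the prepermutative $\V$-categories with monoid of objects $W(S)$.
\end{lemma}

\begin{proof}
Let $\ca$ be prepermutative, and let $(G,\ell)$ be an ordered diagram whose vertices are numbered in order. List the wires which start before the vertex $i$ and end after it, and let $r_i$ be the resulting word. The wires crossing the gap between $i$ and $i+1$ are enumerated both by $v_ir_i$ and by $u_{i+1}r_{i+1}$, where we put $v_0r_0=u$ and $u_{k+1}r_{k+1}=v$. This gives a permutation $\pi_i\colon v_ir_i\to u_{i+1}r_{i+1}$. Define $[G,\ell]\colon\bigotimes_i\ca(u_i,v_i)\to\ca(u,v)$ by
\begin{equation}\label{eq:eval}
[G,\ell]=\pi_k\circ(-\otimes r_k)\circ\pi_{k-1}\circ\cdots\circ\pi_1\circ(-\otimes r_1)\circ\pi_0.
\end{equation}
By naturality of permutations, this does not depend on how the wires were listed. Inserting $[H,m]$ in the $i$-th place and distributing the $\V$-functor $-\otimes r_i$ over it gives the formula \eqref{eq:eval} for the substituted diagram. So we have an $O_S$-algebra.

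Conversely, in an $O_S$-algebra, diagrams with no vertices give identities and symmetries, diagrams with one vertex give the actions, and diagrams with two vertices give composition. Each axiom is an equation between ordered diagrams. The constructions are mutually inverse, because \eqref{eq:eval} holds in $O_S$ itself and because $w\otimes-=\beta\circ(-\otimes w)\circ\beta$ in $\ca$.
\end{proof}

In a $P_S$-algebra the two orderings of $\Pi$ act in the same way. The two actions then combine into a $\V$-functor $\ca\otimes\ca\to\ca$, and $\ca$ is a strict symmetric monoidal $\V$-category, that is, an $S$-coloured prop.

\subsection{Semi-strict props}
Let $\V$ be a base. For types $c_1,\dots,c_k$ and $d$, put
\[
Q_S(c_1,\dots,c_k;d)=\coprod_{G\in P_S(c_1,\dots,c_k;d)}E(\Ord(G)).
\]
The lax structure of $E$ and the maps $\Ord(G)\times\Ord(H)\to\Ord(G\circ_iH)$ make $Q_S$ an operad in $\V$. Regarding sets as coproducts of copies of $1$, we have maps of operads $O_S\to Q_S\to P_S$. The second is a weak equivalence in each arity, by (B1).

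\begin{defn}
A \emph{semi-strict prop} in $\V$ is a set $S$ together with a $Q_S$-algebra $\ca$. A map $(S,\ca)\to(S',\ca')$ is a function $h\colon S\to S'$ together with a map of algebras $\ca\to h^*\ca'$. These form a category $\Prop(\V)$. A map is a \emph{DK-equivalence} if its underlying $\V$-functor is a weak equivalence on homs and is essentially surjective on homotopy categories.
\end{defn}

Thus a semi-strict prop is a prepermutative $\V$-category in which the different ways of evaluating a diagram are coherently identified.

Now take $\V=\Gray$, so that the DK-equivalences are the triequivalences. The action of $E(\Ord(G))$ amounts to invertible pseudonatural transformations
\[
\theta^G_{\ell,\ell'}\colon[G,\ell]\Rightarrow[G,\ell']\qquad\text{with}\qquad\theta^G_{\ell',\ell''}\cdot\theta^G_{\ell,\ell'}=\theta^G_{\ell,\ell''}.
\]
We call a $Q_S$-algebra \emph{tight} if all of these are $2$-natural.

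\begin{prop}\label{prop:unbiased}
The category of tight $Q_S$-algebras is isomorphic to the category of permutative Gray-categories with monoid of objects $W(S)$ and identity-on-objects maps. The isomorphism is natural in $S$.
\end{prop}

\begin{proof}
Given a tight algebra, let $\Sigma$ be the transformation $\theta^\Pi$ from the ordering $1<2$ to the ordering $2<1$. Tightness gives (P1). It also gives (P2), since the $3$-cells there are pseudonaturality constraints of $\theta^G$, where $G$ is $\Pi$ followed or preceded by a third vertex. In each equation of (P3)--(P5), both sides are components of $\theta^G_{\ell,\ell'}$ for the same $G$, $\ell$ and $\ell'$.

Conversely, let $\ca$ be a permutative Gray-category with monoid of objects $W(S)$. Suppose that in $(G,\ell)$ the vertex $j$ immediately follows $i$, and that no wire joins them. Exchanging them gives another ordering $\ell'$. Merging them into one vertex of type $(u_iu_j,v_iv_j)$ gives an ordered diagram $\overline G$, from which $(G,\ell)$ and $(G,\ell')$ are recovered by substituting the two orderings of $\Pi$. Applying $[\overline G]$ to $\Sigma$ in the merged variable, we obtain a pseudonatural transformation
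\[
s_{ij}\colon[G,\ell]\Rightarrow[G,\ell'],
\]
which we call a \emph{swap}. Its constraints in the variables $i$ and $j$ are identities by (P1). Its components are whiskerings of $2$-cells $\Sigma_{f,g}\otimes r=\Sigma_{f,g\otimes r}$. Hence its constraints in the other variables are whiskered interchange $3$-cells involving such a $2$-cell, and these are identities by (P2). So swaps are $2$-natural, and equations between their composites can be checked on components. We establish four properties.

\begin{enumerate}[(a)]
\item \emph{The swap $s_{ji}$ is inverse to $s_{ij}$.} The two merged diagrams differ by conjugation with $\beta$ at the merged vertex, so this is (P5).

\item \emph{Swaps are compatible with substitution.} Suppose that $(G,\ell)$ is substituted into another ordered diagram, or that an ordered diagram is substituted for a vertex other than $i$ and $j$. Such substitutions commute with merging, so by Lemma~\ref{lem:ordered} they carry $s_{ij}$ to $s_{ij}$.

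If an ordered diagram $H$ is substituted for $i$, we claim that $s_{ij}$ is carried to the composite of the swaps which move $j$ past the vertices of $H$ one at a time. By the first case we may assume that $G=\Pi$. By (P3) and (P4) we have $\Sigma_{\pi,g}=1$ for each permutation $\pi$. Therefore \eqref{eq:eval} and (P3) express $\Sigma_{[H](f_1,\dots,f_m),g}$ as a composite of whiskerings of the $2$-cells $\Sigma_{f_a\otimes r_a,g}$. Since $f\otimes r=\beta\circ(r\otimes f)\circ\beta$, we have
\[
\Sigma_{f\otimes r,g}=(\beta\otimes y')\circ(r\otimes\Sigma_{f,g})\circ(\beta\otimes y).
\]
So the $a$-th factor is the image of $\Sigma_{f_a,g}$ under the ordered diagram in which $a$ and $j$ are merged, which proves the claim. The case of substitution for $j$ follows by (a).

\item \emph{Swaps $s_{ij}$ and $s_{kl}$ of disjoint pairs commute.} Merge $k$ and $l$. By (b), the required equation is naturality of $s_{ij}$ at the $2$-cell $\Sigma_{f_k,f_l}$.

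\item \emph{If $i,j,k$ are consecutive and no two are joined, then the two ways of reversing them by three swaps agree.} Merge $i$ and $j$ into a vertex $m$. By (b), the required equation is naturality of $s_{mk}$ at the $2$-cell $\Sigma_{f_i,f_j}$.
\end{enumerate}

Fix an ordering $\ell_0$ of $G$, and call a swap a \emph{reduction} if it lowers the number of pairs which are inverted relative to $\ell_0$. An inverted pair is incomparable in $V(G)$, so each ordering other than $\ell_0$ admits a reduction. Two distinct reductions with the same source can be completed by further reductions to a square as in (c) or a hexagon as in (d). By induction on the number of inversions, all sequences of reductions from $\ell$ to $\ell_0$ have the same composite $\rho_\ell$. By (a), each swap from $\ell$ to $\ell'$ equals $\rho_{\ell'}^{-1}\cdot\rho_\ell$. So all sequences of swaps from $\ell$ to $\ell'$ have the same composite, and we define this to be $\theta^G_{\ell,\ell'}$.

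The resulting action maps are unital and equivariant. Associativity is an equation between two $2$-functors defined on $E(\Ord(G))\otimes E(\Ord(H))\otimes\bigotimes_i\ca(c_i)$. By Lemma~\ref{lem:ordered} and (b), they agree on all generators other than the interchange cells involving one of the first two factors. Both send those cells to identities, because swaps are $2$-natural. So we have a tight algebra.

Finally, in any $Q_S$-algebra, associativity forces $\theta^G_{\ell,\ell'}=s_{ij}$ when $\ell$ and $\ell'$ differ by exchanging $i$ and $j$. Hence the two constructions are mutually inverse, and a map preserves $\theta$ just when it preserves $\Sigma$.
\end{proof}

\section{Making the interchange strictly natural}\label{sect:tight}

In this section $\V=\Gray$. By the $1$-, $2$- and $3$-cells of a $Q_S$-algebra we mean those of its underlying Gray-category. An algebra is \emph{cellular} if it is obtained from the initial one by freely attaching, in this order, a set $K_1$ of $1$-cells, a set $K_2$ of $2$-cells, a set of $3$-cells, and a set of equations between $3$-cells.

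\begin{prop}\label{prop:tighten}
Let $\ca$ be a cellular $Q_S$-algebra. There is a universal map $q\colon\ca\to\ca^t$ to a tight algebra, and it is a trivial fibration on each hom.
\end{prop}

\begin{proof}
We describe the $2$-cells of $\ca$, identify the $3$-cells which must become identities, and show that these form no non-trivial loops.

\emph{The $2$-cells.} Let $\cg$ be the disjoint union of the homs of the free algebra on $K_1$. By the definition of $Q_S$, this is a locally discrete groupoid. Its objects are the ordered diagrams with vertices labelled in $K_1$. Its arrows are the bijections of vertices which preserve labels and wiring, but not necessarily the ordering.

Let $\ck$ be the analogous groupoid of ordered diagrams in which exactly one vertex is labelled in $K_2$ and the others are labelled in $K_1$. Substituting the source or the target of the distinguished label gives functors $s,t\colon\ck\to\cg$. The functor $s$ is faithful, because an arrow of $\ck$ preserves the distinguished vertex and so is determined by its effect on the others.

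The action of $Q_S$ on $\ca$ gives a pseudonatural transformation $\kappa$, consisting of $2$-cells $\kappa_k\colon s(k)\Rightarrow t(k)$ for $k\in\ck$ and invertible $3$-cells
\[
\kappa_a\colon t(a)\cdot\kappa_k\Rrightarrow\kappa_{k'}\cdot s(a)\qquad\text{for }a\colon k\to k'.
\]
By (G1), the functor $U$ preserves cell attachments of algebras, and it turns the attachment of $3$-cells and equations into isomorphisms. We apply Lemma~\ref{lem:filtration}, for the funny tensor product, to the attachment of $K_2$. The funny pushout-product of two bijective-on-objects functors is invertible, so only the first step of the filtration is non-trivial. That step adjoins one arrow for each object of $\ck$. Thus the category of $1$-cells and $2$-cells of $\ca$ is obtained from $\cg$ by freely adjoining the $\kappa_k$, and each $2$-cell has a unique expression
\[
w=g_n\cdot\kappa_{k_n}\cdot g_{n-1}\cdots g_1\cdot\kappa_{k_1}\cdot g_0
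\]
in which $n\geq0$ and the $g_i$ are arrows of $\cg$.

\emph{Canonical $3$-cells.} Let $a=(a_i\colon k_i\to k_i')_{1\leq i\leq n}$ be a tuple of arrows of $\ck$. Write $a*w$ for the $2$-cell whose expression has entries $k_i'$ and
\begin{equation}\label{eq:twist}
g_i'=s(a_{i+1})\cdot g_i\cdot t(a_i)^{-1},
\end{equation}
where the factors involving $a_0$ and $a_{n+1}$ are omitted. Pasting the $\kappa_{a_i}$ gives an invertible $3$-cell $c_a\colon w\Rrightarrow a*w$, and we call such $3$-cells \emph{canonical}. Pseudonaturality of $\kappa$ gives $c_1=1$ and $c_{a'}c_a=c_{a'a}$. Concatenating tuples shows that canonical $3$-cells are closed under $\cdot$ as well.

There is at most one canonical $3$-cell between two given $2$-cells. Indeed, suppose that $w$ and $a*w$ are known. The case $i=0$ of \eqref{eq:twist} determines $s(a_1)$, and so determines $a_1$, as $s$ is faithful. The case $i=1$ then determines $a_2$, and so on.

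We can therefore form a $2$-category $\ca^t(u,v)$ with the same objects as $\ca(u,v)$. Its $1$-cells are the classes of $2$-cells of $\ca$ related by canonical $3$-cells. Its $2$-cells are the $3$-cells of $\ca$, taken modulo composition with canonical ones on either side. By the uniqueness just proved, the projection $q\colon\ca(u,v)\to\ca^t(u,v)$ is locally fully faithful, and so is a trivial fibration. It is the universal $2$-functor which sends the canonical $3$-cells to identities.

\emph{The action descends.} A $2$-functor $\ca(u,v)\otimes Y\to Z$ factors through $q\otimes Y$, necessarily uniquely, just when its transpose $\ca(u,v)\to\Ps(Y,Z)$ sends canonical $3$-cells to identities. A modification with identity components is an identity, so this can be tested at each object of $Y$. Working one variable at a time, it is thus enough to show the following: if all variables but one of $[G,\ell]$ are fixed at $1$-cells, then the resulting $2$-functor preserves canonical $3$-cells.

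Since $1$-cells are labelled ordered diagrams, this $2$-functor is substitution into a labelled ordered diagram $D$ with one vacant vertex. By associativity of the action, it sends $g$, $\kappa_k$ and $\kappa_a$ to $D[g]$, $\kappa_{D[k]}$ and $\kappa_{D[a]}$. So it preserves canonical $3$-cells. The action therefore descends to $\ca^t$, and the algebra axioms follow from the uniqueness of the factorisations.

\emph{Tightness.} We claim that the constraint of $\theta^G_{\ell,\ell'}$ at a $2$-cell $w$ in one variable is canonical. Constraints respect composition, so we may assume that $w$ lies in $\cg$ or is some $\kappa_k$. In the first case the constraint comes from the free algebra on $K_1$, whose $3$-cells are identities. In the second, let $D$ and $D'$ be the diagrams with a vacant vertex determined by $\ell$ and $\ell'$. By associativity the constraint is $\kappa_a$, where $a\colon D[k]\to D'[k]$ is the reordering. This proves the claim, and so $\ca^t$ is tight.

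Conversely, each $\kappa_a$ is a constraint of some $\theta^G_{\ell,\ell'}$. So any map from $\ca$ to a tight algebra sends canonical $3$-cells to identities, and factors uniquely through $q$.
\end{proof}

Let $\Prop^t\subseteq\Prop(\Gray)$ be the full subcategory of tight algebras. Proposition~\ref{prop:unbiased} gives a functor $\Prop^t\to\Perm$.

\begin{cor}\label{cor:tight}
The functors $\Perm\leftarrow\Prop^t\to\Prop(\Gray)$ become equivalences on localising at the triequivalences.
\end{cor}

\begin{proof}
Each semi-strict prop $\ca$ has a functorial cellular replacement $R\ca\to\ca$. To build it, attach one $1$-cell for each $1$-cell of $\ca$. Then attach one $2$-cell for each parallel pair of $1$-cells and each $2$-cell between their images in $\ca$. Do the same for $3$-cells, and finally identify parallel $3$-cells with equal images. No step changes the cells of lower dimension, so $R\ca\to\ca$ is a trivial fibration on homs.

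By Proposition~\ref{prop:tighten} we have natural triequivalences $(R\ca)^t\leftarrow R\ca\to\ca$. When $\ca$ is tight, they induce a natural triequivalence $(R\ca)^t\to\ca$ in $\Prop^t$. So $\ca\mapsto(R\ca)^t$ is inverse to the inclusion after localisation.

For $\ca\in\Perm$, let $T\ca\in\Prop^t$ be its pullback along the multiplication map $W(\ob\ca)\to\ob\ca$. The projection $T\ca\to\ca$ is a natural triequivalence in $\Perm$. For $(S,\ca)\in\Prop^t$, the inclusion $S\to\ob\ca$ induces a natural map $\ca\to T\ca$ in $\Prop^t$. It is a section of the projection, and so a triequivalence. Hence $T$ is inverse to $\Prop^t\to\Perm$ after localisation.
\end{proof}

\section{Symmetric monoidal enriched \texorpdfstring{$\infty$}{infinity}-categories as algebras}\label{sect:algebras}

\subsection{Background on enriched \texorpdfstring{$\infty$}{infinity}-categories}
In this section $\cv$ is any symmetric monoidal $\infty$-category. We use the following results of Gepner and Haugseng \cite{GH,HaugsengT}.

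\begin{enumerate}
\item[(E1)] There is a symmetric monoidal $\infty$-category $\Algd(\cv)$ of \emph{algebroids}, which are $\cv$-enriched $\infty$-categories with a specified space of objects. The functor $\ob\colon\Algd(\cv)\to\cs$ is symmetric monoidal, and is a cartesian fibration whose cartesian arrows are the fully faithful functors. Completion $\cc\mapsto\widehat\cc$ is a symmetric monoidal reflection onto a full subcategory $\Cat(\cv)$. It inverts exactly the fully faithful and essentially surjective functors, and $\ob\cc\to\ob\widehat\cc$ is surjective on components. All of this is natural in $\cv$.
\item[(E2)] If $\cv$ is presentably symmetric monoidal, then so is $\Algd(\cv)$. In this case $\ob$ preserves colimits, as does change of base along a cocontinuous symmetric monoidal functor. Sifted colimits with a fixed space of objects are computed on homs.
\item[(E3)] $\Algd(\cs)$ is the cartesian monoidal $\infty$-category of Segal spaces. For an ordinary symmetric monoidal category $\ce$, $\Cat(\ce)$ is the usual symmetric monoidal $(2,1)$-category of $\ce$-categories.
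\end{enumerate}

The $\infty$-category of symmetric monoidal $\cv$-categories is $\CAlg(\Cat(\cv))$. Weak $n$-categories are defined by $\Cat_0=\Set$ and $\Cat_{n+1}=\Cat(\Cat_n)$, using cartesian products throughout.

\subsection{Generating sets of objects}
Relative limits of commutative algebras are computed on underlying objects \cite[Section 3.2.2]{HA}. So $\CAlg(\Algd(\cv))\to\CAlg(\cs)$ is again a cartesian fibration, whose cartesian arrows are the fully faithful ones. Let $F(S)$ be the free commutative monoid in $\cs$ on a set $S$, that is, the groupoid of words and permutations. Pulling back along $F$ gives a cartesian fibration $\Sym(\cv)\to\Set$, with fibres $\Sym_S(\cv)$.

\begin{lemma}\label{lem:generating}
Completion identifies $\Sym(\cv)$ with the $\infty$-category of triples consisting of a set $S$, an object $\cc$ of $\CAlg(\Cat(\cv))$, and a map $S\to\ob\cc$ whose image generates the monoid $\pi_0\ob\cc$. The projection $\Sym(\cv)\to\CAlg(\Cat(\cv))$ is a localisation.
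\end{lemma}

\begin{proof}
For commutative algebras $\cc$ and $\cd$ in $\Algd(\cv)$, the map $\cd\to\widehat\cd$ is cartesian. Hence
\[
\Map(\cc,\cd)\simeq\Map(\ob\cc,\ob\cd)\times_{\Map(\ob\cc,\ob\widehat\cd)}\Map(\widehat\cc,\widehat\cd),
\]
and the functor to triples is fully faithful. It is essentially surjective, since the cartesian lift of $F(S)\to\ob\cc$ is fully faithful and essentially surjective.

The localisation of an $\infty$-category $\mathcal R$ at a subcategory $\mathcal W$ is generated by the simplicial space $[n]\mapsto|\Fun([n],\mathcal R)^{\mathcal W}|$, where the superscript restricts to transformations with components in $\mathcal W$ \cite[Theorem 3.8]{MG}. So a functor $p\colon\mathcal R\to\cd$ is a localisation at the maps which it inverts, provided that each $\Fun([n],p)$ has weakly contractible fibres.

In our case the fibre over $\cc_0\to\cdots\to\cc_n$ consists of diagrams of sets $S_0\to\cdots\to S_n$ with a map $S_\bullet\to\ob\cc_\bullet$ which generates at each stage. It is non-empty: choose generating sets $T_i\to\ob\cc_i$ and put $S_i=T_0\sqcup\dots\sqcup T_i$. It also has binary coproducts, and so is weakly contractible.
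\end{proof}

\subsection{The comparison with algebras}
Let $\ce_S$ be the symmetric monoidal envelope of $P_S$. This is an ordinary symmetric monoidal category, and the $\infty$-category $\Alg_{P_S}(\cv)$ is that of symmetric monoidal functors $\ce_S\to\cv$ \cite[Section 2.2.4]{HA}. The universal $P_S$-algebra is a strict symmetric monoidal $\ce_S$-category whose objects are generated by $S$. By (E3) and Lemma~\ref{lem:generating}, it determines an object $\cu_S$ of $\Sym_S(\ce_S)$. Change of base gives a functor
\[
\Psi\colon\Alg_{P_S}(\cv)\to\Sym_S(\cv),\qquad A\mapsto A_*\cu_S.
\]
It is natural in $\cv$, and it commutes with the functors to $\cv^C$ which take homs between words. A function $S\to S'$ induces, strictly functorially, a map $(\ce_S,\cu_S)\to(\ce_{S'},\cu_{S'})$ which is the identity on homs after change of base. So $\Psi$ is also natural in $S$.

\begin{thm}\label{thm:props}
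If $\cv$ is presentably symmetric monoidal, then $\Psi$ is an equivalence.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:monadic} over $\cv^C$. The forgetful functor of $\Alg_{P_S}(\cv)$ satisfies its hypotheses by \cite[Sections 3.1.3 and 3.2.3]{HA}, with left adjoint
\begin{equation}\label{eq:free}
\Free(X)=\coprod_k\big(P_S(k)\otimes X^{\otimes k}\big)_{h\Sy_k}.
\end{equation}
The forgetful functor of $\Sym_S(\cv)$ is conservative. It preserves sifted colimits by (E2), since sifted colimits of commutative algebras are computed on underlying objects.

To construct its left adjoint, write $\mathbb F$ for the free commutative algebra functor on $\Algd(\cv)$. For $X\in\cv$, write $[1](X)$ for the free algebroid with objects $0,1$ and with $X$ as the hom from $0$ to $1$. For $X\in\cv^C$, form the pushout of commutative algebras
\begin{equation}\label{eq:L}
L(X)=\mathbb F(S)\sqcup_{\mathbb F(C\times\{0,1\})}\mathbb F\Big(\coprod_{c\in C}[1](X_c)\Big),
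\end{equation}
in which the two objects belonging to $c=(u,v)$ are sent to $u$ and $v$. Its space of objects is $F(S)$ by (E2). Maps $L(X)\to\cc$ in $\Sym_S(\cv)$ correspond to families of maps $X_{(u,v)}\to\cc(u,v)$, so $L$ is the left adjoint. It remains to show that $\gamma_X\colon L(X)\to\Psi\Free(X)$ is an equivalence.

\emph{Reduction to spaces.} By \eqref{eq:free}, \eqref{eq:L} and (E2), the map $\gamma_X$ is compatible with change of base along cocontinuous symmetric monoidal functors. Presheaves of spaces on $F(C)$, under Day convolution, form the free presentably symmetric monoidal $\infty$-category on a $C$-indexed family of objects. So it suffices to treat this universal family. The colimit functor from these presheaves to $\cs$ is cocontinuous and symmetric monoidal, and it is conservative because $F(C)$ is a space. We may therefore assume that $\cv=\cs$ and that every $X_c$ is a point.

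\emph{The target.} By \eqref{eq:free}, the value of $\Free(X)$ at $(u,v)$ is the groupoid of diagrams of type $(u,v)$ and renumberings of their vertices, and $P_S$ acts by substitution. So $Z=\Psi\Free(X)$ is the following commutative monoid in Segal spaces. We have $Z_0=F(S)$, whose arrows act on the homs by permuting inputs and outputs. Hence $Z_1$ is the groupoid of all diagrams, in which isomorphisms may also permute the inputs and the outputs of the diagram, though never those of a vertex. Composition joins diagrams end to end, and multiplication places them side by side.

Cutting a diagram $G$ into $p$ consecutive pieces amounts to choosing a chain
\begin{equation}\label{eq:chain}
\emptyset=I_0\subseteq I_1\subseteq\dots\subseteq I_p=V(G)
\end{equation}
of down-closed subsets. So $Z_p$ is the groupoid of diagrams equipped with such a chain. The fibre over $G$ of the composition map $Z_p\to Z_1$ is the set of chains \eqref{eq:chain}, on which the endpoint-preserving simplicial operators act by reindexing.

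\emph{The source.} Let $Y$ be the pushout \eqref{eq:L} formed among commutative monoids in simplicial spaces, with $\Delta^1$ in place of each $[1](X_c)$. The reflection onto Segal spaces preserves finite products \cite[Theorem 7.1]{RezkCSS}, so it takes $Y$ to $L(X)$. The pushout $Y$ is computed levelwise, and $\Delta^1$ has $p$ non-constant $p$-simplices. Hence
\[
Y_p=F\big(S\sqcup(C\times\{1,\dots,p\})\big).
\]
The map of commutative monoids $Y_p\to Z_p$ sends an element of $S$ to a single wire. It sends $(c,i)$ to a single vertex of type $c$ lying in $I_i\setminus I_{i-1}$. These objects of $Z_p$ are connected diagrams, pairwise non-isomorphic and without non-trivial automorphisms. So $Y_p\to Z_p$ is fully faithful, and its image consists of the diagrams in which no wire joins two vertices.

\emph{The comparison.} A \emph{necklace} is a simplicial set $\Delta^{n_1}\vee\dots\vee\Delta^{n_r}$ obtained by joining simplices end to end. The simplices are its \emph{beads} and their endpoints are its \emph{joints}. Necklaces and maps preserving the first and last vertex form a category $\mathrm{Nec}$ \cite{DS}. By \cite[Theorem A]{BS2}, the Segal space generated by any simplicial space $Y$ has $Y_0$ as its space of objects, and has as its space of arrows
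\[
\colim_{N\in\mathrm{Nec}^{\mathrm{op}}}\Map(N,Y).
\]
We must show that the map from this colimit to $Z_1$ has a contractible fibre over each diagram $G$.

If $N$ has vertices $0,\dots,p$, then $\Map(N,Y)$ is a union of components of $\Map(N,Z)\simeq Z_p$. Its fibre over $G$ is the set of those chains \eqref{eq:chain} for which $I_b\setminus I_a$ is an antichain whenever $a$ and $b$ are the endpoints of a bead. Colimits of spaces are stable under pullback. So the fibre in question is the classifying space of the category $\mathcal N(G)$ of necklaces equipped with such a chain. This is contractible by Lemma~\ref{lem:contractible}.
\end{proof}

\section{Rectification}\label{sect:rect}

Fix a base $\V$ with localisation $\cv$, and a set $S$. We abbreviate $Q_S$ and $P_S$ to $Q$ and $P$. In $\Gray$ the objects $Q(k)$ are not cofibrant, so we give a direct argument.

\begin{lemma}\label{lem:orbits}
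For each $Q$-algebra $A$ there is a $\Sy_t$-equivariant map $Q_A(n+t)\to E(\Ord_t)$, natural in $A$. Consequently $Q_A(n+t)\otimes_{\Sy_t}Y$ is a homotopy quotient for every $\Sy_t$-object $Y$.
\end{lemma}

\begin{proof}
The objects $B(k)=E(\Ord_k)$ form a one-coloured operad, and the inclusions $\Ord(G)\subseteq\Ord_k$ give a map of operads $Q\to B$. The initial $B$-algebra is $B(0)=1$, which is also terminal. So the map $A\to1$ induces a map of enveloping operads $Q_A\to B$. Compose this with the map $B(n+t)\to B(t)$ which restricts a linear order to the last $t$ elements. The second claim follows from (B3), using the map $Y\to 1$.
\end{proof}

\begin{prop}\label{prop:model}
The category $\Alg_Q(\V)$ has a combinatorial model structure whose weak equivalences and fibrations are created in $\V^C$. The functor $\Alg_Q(\V)_\infty\to\cv^C$ from its localisation is conservative, has a left adjoint, and preserves geometric realisations.
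\end{prop}

\begin{proof}
Let $f$ be a trivial cofibration of $\V$, placed in a single colour. Each $Q_A(t)\otimes_{\Sy_t}f^{(t)}$ is an h-cofibration by (B2), and is a weak equivalence by (B1) and Lemma~\ref{lem:orbits}. Its pushouts are therefore weak equivalences. By Lemma~\ref{lem:filtration} and (B1), attaching $f$ to an algebra is a weak equivalence, and so is any transfinite composite of such attachments. Hence the model structure transfers. Conservativity and the existence of the left adjoint follow.

Call a simplicial object of $\V$ \emph{good} if its colimit in $\V$ is a homotopy colimit. A simplicial object of $\Alg_Q(\V)_\infty$ is represented by a cell complex $A$ for the projective model structure on simplicial algebras. Its realisation is the strict colimit of $A$, which is computed in $\V^C$. So it suffices to prove that the components of $A=Q_A(0)$ are good. We show by induction over the cells that all components of all the $Q_A(n)$ are good.

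Constant objects are good, which deals with the initial algebra. Good objects are closed under filtered colimits, which deals with limit stages. They are also closed under tensor products, because $\Delta^{\mathrm{op}}$ is sifted and the tensor products of $\V$ and $\cv$ preserve colimits in each variable. The representable $\Delta^j$, seen as a simplicial object of $\V$, is good.

Now attach to $A$ a cell $\Delta^j\otimes f$, where $f$ is a cofibration placed in a single colour. By Lemma~\ref{lem:filtration}, the effect on $Q_A(n)$ is a sequence of pushouts of maps
\[
X\otimes_{\Sy_t}f^{(t)},\qquad\text{where }X=Q_A(n+t)\otimes(\Delta^j)^{\otimes t}.
\]
By induction, the source and target of $X\otimes f^{(t)}$ are good. By Lemma~\ref{lem:orbits}, they map equivariantly to the constant object $E(\Ord_t)$. So by (B3) their quotients are homotopy quotients, both levelwise and after taking the colimit, and are therefore good. By (B2), the map $X\otimes_{\Sy_t}f^{(t)}$ is an h-cofibration both levelwise and after taking the colimit. The pushouts are thus homotopy pushouts both levelwise and in the colimit, and so are good.
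\end{proof}

\begin{prop}\label{prop:rect}
There is an equivalence $\Phi\colon\Alg_{Q}(\V)_\infty\to\Alg_{P}(\cv)$, natural in $S$. The restriction of $\Phi(A)$ to $O_S$ is the image in $\cv$ of the underlying $O_S$-algebra of $A$.
\end{prop}

\begin{proof}
Let $\Mod(Q)$ be the category of $\V$-enriched presheaves on the symmetric monoidal envelope of $Q$, with Day convolution. Write $y(c)$ for the presheaf represented by a list of colours $c$, so that $y(c)\otimes y(d)=y(cd)$. By (B1) and the case $t=1$ of (B2), the tensor product of any object of $\V$ with a trivial cofibration is both an h-cofibration and a weak equivalence. So $\Mod(Q)$ has a projective model structure, generated by the maps $f\otimes y(c)$. It is monoidal, with cofibrant unit. The same holds for $\Mod(P)$.

Extension along $Q\to P$ is a symmetric monoidal left Quillen functor $\Mod(Q)\to\Mod(P)$. Its right adjoint creates weak equivalences and preserves colimits. The unit is a weak equivalence at each $K\otimes y(c)$ by (B1). It is then a weak equivalence at every cell complex, since cells are attached along objectwise h-cofibrations. So we have a Quillen equivalence.

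A $Q$-algebra $A$ extends to a cocontinuous symmetric monoidal $\V$-functor $\overline A\colon\Mod(Q)\to\V$, which sends $y(c_1\cdots c_k)$ to $\bigotimes_iA(c_i)$. It sends generating trivial cofibrations to h-cofibrations which are weak equivalences, and so sends all trivial cofibrations to weak equivalences. By Ken Brown's lemma it preserves weak equivalences between cofibrant objects. Localising the subcategories of cofibrant presheaves, we define $\Phi(A)$ as the composite of symmetric monoidal functors
\[
\ce_S\xrightarrow{\ y\ }\Mod(P)_\infty\simeq\Mod(Q)_\infty\xrightarrow{\ \overline A\ }\cv.
\]
This is functorial in $A$. It is natural in $S$, because all of the functors involved commute with extension along the maps of operads induced by $S\to S'$. The map $O_S\to Q$ lifts the restriction of $y$ to $\Mod(Q)$, which gives the last claim of the proposition. In particular $\Phi$ lies over $\cv^C$, and so inverts weak equivalences.

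Next we identify the action maps of $\Phi(A)$. Let $\widetilde Q(k)\to Q(k)$ be obtained from a functorial cofibrant replacement in $\V$, so that it is equivariant. There is a tautological $\Sy_k$-invariant map $\widetilde Q(k)\otimes y^{\otimes k}\to y$ between cofibrant objects of $\Mod(Q)$. Extension takes it to the action map $P(k)\otimes y^{\otimes k}\to y$, restricted along the weak equivalence $\widetilde Q(k)\to P(k)$. The functor $\overline A$ takes it to the action map $Q(k)\otimes A^{\otimes k}\to A$, restricted along the weak equivalence $\widetilde Q(k)\to Q(k)$. So the action of $P(k)$ on $\Phi(A)$ agrees equivariantly with the action of $Q(k)$ on $A$.

It follows that, when $A$ is free on a cofibrant $X\in\V^C$, the comparison $\Free(X)\to\Phi(A)$ is the canonical map
\[
\coprod_k\big(Q(k)\otimes X^{\otimes k}\big)_{h\Sy_k}\to\coprod_kQ(k)\otimes_{\Sy_k}X^{\otimes k}.
\]
This is an equivalence by Lemma~\ref{lem:orbits}, applied to the initial algebra. We conclude by Proposition~\ref{prop:model} and Lemma~\ref{lem:monadic}.
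\end{proof}

\section{The coherence theorems}\label{sect:main}

\subsection{Arbitrary dimensions}

\begin{thm}\label{thm:base}
Let $\V$ be a base. The localisation of $\Prop(\V)$ at the DK-equivalences is equivalent to $\CAlg(\Cat(\cv))$. The equivalence sends a semi-strict prop to a symmetric monoidal structure on the $\cv$-category presented by its underlying $\V$-category.
\end{thm}

\begin{proof}
The functor $\Prop(\V)\to\Set$ is a fibration whose restriction functors preserve weak equivalences. By \cite[Proposition 2.1.4]{HinichL}, inverting the weak equivalences in its fibres gives the cartesian fibration classified by $S\mapsto\Alg_{Q_S}(\V)_\infty$. By Proposition~\ref{prop:rect} and Theorem~\ref{thm:props}, this is $\Sym(\cv)\to\Set$. Together with Lemma~\ref{lem:generating}, we obtain two localisations
\[
\Prop(\V)\to\Sym(\cv)\to\CAlg(\Cat(\cv)).
\]
Every arrow of $\Sym(\cv)$ is equivalent to the image of an arrow of $\Prop(\V)$. To see this, choose a cofibrant source and a fibrant target, and note that restriction preserves fibrant algebras. The composite is therefore the localisation at the maps which it inverts.

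The underlying $\ce_S$-category of $\cu_S$ is defined by operations of $O_S$. So the description of underlying $\cv$-categories follows from the last claim of Proposition~\ref{prop:rect}. By (E1), the maps inverted are then exactly the DK-equivalences.
\end{proof}

Categories enriched in $(\infty,n-1)$-categories are $(\infty,n)$-categories \cite{GH,HaugsengR}. So Examples~\ref{egs:bases}(ii) gives the following.

\begin{cor}\label{cor:alldim}
For each $n\geq1$, the $\infty$-category of symmetric monoidal $(\infty,n)$-categories is the localisation of the category of semi-strict props in $\Theta_{n-1}$-spaces at the DK-equivalences. In particular, semi-strict props in simplicial sets model symmetric monoidal $\infty$-categories.\qed
\end{cor}

\subsection{Dimension three}

\begin{thm}\label{thm:main}
The localisation of $\Perm$ at the triequivalences is equivalent to the $\infty$-category $\CAlg(\Cat_3)$ of symmetric monoidal weak $3$-categories. The equivalence sends a permutative Gray-category to a symmetric monoidal structure on the weak $3$-category presented by its underlying Gray-category.
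\end{thm}

\begin{proof}
The localisation of the category of $2$-categories at the biequivalences is $\Cat_2$, by the rectification theorem of \cite{HaugsengR} applied to enrichment in categories. By (G1), the monoidal structure which the Gray tensor product induces on it is cartesian. Theorem~\ref{thm:base} therefore identifies the localisation of $\Prop(\Gray)$ with $\CAlg(\Cat_3)$. Corollary~\ref{cor:tight} identifies it with the localisation of $\Perm$, through functors which preserve underlying Gray-categories.
\end{proof}

Call a permutative Gray-category \emph{Picard} if its $3$-cells are invertible, its $1$-cells and $2$-cells are equivalences, and for each object $x$ there is an object $y$ with $xy$ equivalent to $e$.

\begin{cor}[The stable homotopy hypothesis in dimension $3$]\label{cor:shh}
The localisation of the category of Picard permutative Gray-categories at the triequivalences is equivalent to the $\infty$-category of spectra whose homotopy groups vanish outside degrees $0,\dots,3$.
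\end{cor}

\begin{proof}
The inclusion of the Picard objects into $\Perm$ has a right adjoint, which retains only the weakly invertible objects and cells. It preserves triequivalences, so the adjunction descends to the localisations, and the inclusion remains fully faithful there. Under Theorem~\ref{thm:main}, its image consists of the grouplike commutative monoids in weak $3$-groupoids. Weak $3$-groupoids are $3$-truncated spaces \cite[Section 6.1]{GH}, and grouplike commutative monoids in spaces are connective spectra \cite[Remark 5.2.6.26]{HA}.
\end{proof}

A \emph{presentation} consists of a set $S$ of generating objects, successive sets of generating $1$-cells, $2$-cells and $3$-cells, and a set of equations between $3$-cells. At each stage, sources and targets are taken in the permutative Gray-category generated by the earlier stages.

\begin{cor}\label{cor:pres}
The permutative Gray-category defined by a presentation has the same presentation as a symmetric monoidal weak $3$-category. That is, its image in $\CAlg(\Cat_3)$ is obtained from the free object on $S$ by pushouts which freely adjoin the given cells and impose the given equations.
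\end{cor}

\begin{proof}
Let $\cb_0\to\dots\to\cb_4$ be the stages of the presentation, seen as tight $Q_S$-algebras. We construct cellular algebras $\ca_i$ with $\ca_i^t=\cb_i$, starting from the initial algebra $\ca_0$. The generating cofibrations of $\Gray$ have cofibrant domains. So by Proposition~\ref{prop:tighten}, the attaching maps for $\cb_{i+1}$ lift to $\ca_i$. Attaching cells along the lifts gives $\ca_{i+1}$, and $\ca_{i+1}^t=\cb_{i+1}$ by the universal property. The maps $\ca_i\to\cb_i$ are triequivalences.

Each $\ca_{i+1}$ is a homotopy pushout in $\Alg_{Q_S}(\Gray)$, and so a pushout in $\Sym_S(\Cat_2)$. By \eqref{eq:L}, the initial object there is $\mathbb F(S)$, and the free map on a generating cofibration $K\to K'$ is a pushout of $\mathbb F([1](K))\to\mathbb F([1](K'))$. This last map freely adjoins the corresponding cell or equation. Finally, the functor $\Sym_S(\Cat_2)\to\CAlg(\Cat_3)$ preserves pushouts, by (E1) and (E2).
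\end{proof}

\begin{rmk}
A permutative Gray-category has one family of coherence cells in each positive dimension, namely $\beta_{x,y}$, $\Sigma_{f,g}$ and $(\psi:\phi)$. They give the symmetries of the $1$-truncations of $\ca$, of $\ca(e,e)$ and of $\ca(e,e)(1_e,1_e)$. In a Picard groupoid, the symmetry of an object with itself records multiplication by the Hopf map $\eta$. Since $\eta$, $\eta^2$ and $\eta^3$ are non-zero, all three families are needed to model the $3$-truncation of the sphere spectrum.
\end{rmk}

\appendix

\section{The Gray tensor product gives a base}\label{app:base}

We verify the axioms for Examples~\ref{egs:bases}(i). The general requirements follow from (G2). Biequivalences are closed under products, coproducts and filtered colimits, so (B1) follows from (G1).

For (B2), h-cofibrations are closed under retracts, so we may assume that $f\colon K\to L$ is a relative cell complex. Then $UL$ is obtained from $UK$ by adjoining a set $N$ of objects and then freely adjoining a set $R$ of arrows. Let $D$ be the domain of $X\otimes f^{(t)}$, and factor this map equivariantly as
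\[
D\to D\sqcup(X\times N^t)\to X\otimes L^{\otimes t}.
\]
We compare underlying categories using (G1). The objects of $D$ are the tuples with some coordinate in $K$. For each $i$, the category $UD$ contains a copy of $UL$ in the $i$-th direction whenever one of the other $t-1$ coordinates lies in $K$. It contains a copy of $UK$ when they all lie in $N$. So on underlying categories, the second map freely adjoins the $\Sy_t$-set of arrows
\[
\ob X\times\coprod_{i=1}^tN^{i-1}\times R\times N^{t-i}.
\]
Now pass to orbits. The first map becomes a coproduct inclusion, which is an h-cofibration by (B1). Since $U$ preserves colimits, the second still freely adjoins a set of arrows, and so is a cofibration by (G2). This proves (B2).

For (B3), the hypothesis implies that $\Sy_t$ acts freely on the objects of $X$. For such an action, the objects of $X/\Sy_t$ are the orbits, and its hom-categories are
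\[
(X/\Sy_t)([x],[y])=\coprod_{\sigma\in\Sy_t}X(x,\sigma y).
\]
Let $X'\to X$ be an equivariant trivial fibration with $X'$ projectively cofibrant. The action on the objects of $X'$ is also free. The formula then shows that $X'/\Sy_t\to X/\Sy_t$ is a trivial fibration. So $X/\Sy_t$ is a homotopy quotient.

\section{Necklaces in a diagram}\label{app:necklaces}

Recall that an object of $\mathcal N(G)$ is a necklace $N$ with vertices $0,\dots,p$, together with a chain \eqref{eq:chain} in which $I_b\setminus I_a$ is an antichain whenever $a$ and $b$ are the endpoints of a bead. Its morphisms are the maps of necklaces which respect the chains.

\begin{lemma}\label{lem:contractible}
For each diagram $G$, the category $\mathcal N(G)$ is weakly contractible.
\end{lemma}

\begin{proof}
If $G$ has no vertices then $\Delta^0$ is a terminal object, so assume that $V=V(G)$ is non-empty. Let $\mathcal T$ be the poset, under inclusion, of strict chains of down-closed sets from $\emptyset$ to $V$ in which all consecutive differences are antichains.

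An object $(N,I)$ determines elements $J\subseteq T$ of $\mathcal T$, where $J$ and $T$ are the sets of values of $I$ at the joints and at all the vertices. If $I$ is injective, then $(N,I)$ is determined by this pair, and every pair arises in this way. A map from an arbitrary $(N,I)$ to the injective object $(J',T')$ is unique if it exists. It exists just when $T\subseteq T'$ and no bead of $N$ straddles an element of $J'$, that is, when
\[
J'\subseteq J\subseteq T\subseteq T'.
\]
So the injective objects form a reflective subcategory of $\mathcal N(G)$, which is the poset of closed intervals of $\mathcal T$. The nerve of that poset is the edgewise subdivision of the nerve of $\mathcal T$. It remains to show that $\mathcal T$ is contractible.

Let $\Omega\subseteq\mathbb R^V$ be the non-empty open convex set of strictly order-preserving functions $z\colon V\to\mathbb R$. For $T\in\mathcal T$, put
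\[
\Omega_T=\{z\in\mathbb R^V\mid z_i<z_j\text{ whenever }i\in I\text{ and }j\notin I\text{ for some }I\in T\}.
\]
This is a non-empty open convex subset of $\Omega$. A function $z\in\Omega$ has a chain $T_z\in\mathcal T$ of sublevel sets, and $z\in\Omega_T$ just when $T\subseteq T_z$. Every element of $\mathcal T$ is of the form $T_z$. It follows that the $\Omega_T$ cover $\Omega$, and that $\Omega_T\subseteq\Omega_{T'}$ just when $T'\subseteq T$. It also follows that a non-empty intersection $\Omega_T\cap\Omega_{T'}$ equals $\Omega_{T\cup T'}$, with $T\cup T'\in\mathcal T$. Thus $\mathcal T^{\mathrm{op}}$ is the poset of non-empty intersections of a finite cover of $\Omega$ by convex open sets. By the nerve theorem it is homotopy equivalent to $\Omega$, which is contractible.
\end{proof}

\end{document}
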